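\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\cut}{cut}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{Uniform spectral gap for Nielsen moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

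\begin{abstract}
\noindent
Place the basis elements of the free group $F_n$, $n\ge4$, at the vertices of a weighted graph, and allow Nielsen moves only along the edges. We show that the spectral gap of the resulting Laplacian, over all unitary representations, equals the minimum cut of the graph up to absolute constants. In particular, nearest neighbor moves have a gap that does not decay with $n$. We deduce that every such generating set has Kazhdan constant of order $n^{-1/2}$, both in $\SAut(F_n)$ and in $\SL_n(\ZZ)$. We also find the order of the worst relaxation time of the product replacement walk along any graph.
\end{abstract}

\section{Introduction}

Let $G$ be a group generated by a finite set $S$. The \emph{Kazhdan constant} of $S$ is
\[
\kappa(G,S)=\inf\,\max_{s\in S}\norm{s\xi-\xi},
\]
where the infimum is over unit vectors $\xi$ in unitary representations of $G$ that have no nonzero fixed vector. It is positive exactly when $G$ has property (T). The problem of estimating it for the standard groups and their standard generators goes back to Serre (see \cite{HV89}).

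Let $F_n$ be the free group on $x_1,\dots,x_n$. For $i\ne j$, the \emph{Nielsen moves}
\[
\rho_{ij}\colon x_i\mapsto x_ix_j
\qquad\text{and}\qquad
\lambda_{ij}\colon x_i\mapsto x_jx_i
\]
fix the other basis elements. They generate a subgroup $\SAut(F_n)$ of index two in $\Aut(F_n)$, and they map to the elementary matrices in $\SL_n(\ZZ)$. When all pairs $i,j$ are allowed, the Kazhdan constant has order $n^{-1/2}$. This is due to Kassabov \cite{Kas05} for $\SL_n(\ZZ)$ and to Kaluba, Kielak and Nowak \cite{KKN21} for $\SAut(F_n)$.

These groups are already generated by the moves with $|i-j|=1$, and more generally by the moves along the edges of any connected graph. For the moves with $|i-j|=1$, rewriting one set of generators in terms of the other only places the Kazhdan constant between the orders $n^{-3/2}$ and $n^{-1/2}$. We determine the correct order for every graph.

For an edge $e=\{i,j\}$ of the complete graph on $[n]=\{1,\dots,n\}$, set
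\[
S_e=\{\rho_{ij},\rho_{ji},\lambda_{ij},\lambda_{ji}\}
\qquad\text{and}\qquad
\calE_e(\xi)=\sum_{s\in S_e}\norm{s\xi-\xi}^2 .
\]
Given weights $w_e\ge0$, the \emph{spectral gap} $\gap(w)$ is the largest number such that
\[
\sum_e w_e\,\calE_e(\xi)\ \ge\ \gap(w)\norm{\xi}^2
\]
in every unitary representation of $\SAut(F_n)$ with no nonzero fixed vector. The left side is the quadratic form of the Laplacian $\Delta_w=\sum_e w_e\sum_{s\in S_e}(2-s-s^{-1})$. The \emph{minimum cut} of $w$ is
\[
\cut(w)=\min_{\emptyset\ne X\subsetneq[n]}\ \sum_{i\in X,\ j\notin X}w_{\{i,j\}} .
\]
We identify a graph with the indicator function of its edges, so that its minimum cut is its edge connectivity.

\begin{introthm}\label{Thm:Cut}
There is an absolute constant $c>0$ such that, for every $n\ge4$ and all weights $w$,
\[
c\cdot\cut(w)\ \le\ \gap(w)\ \le\ 8\cut(w).
\]
The upper bound is witnessed by the action on the nonzero vectors of $(\ZZ/2)^n$. Hence the same bounds hold for $\SL_n(\ZZ)$ and $\SL_n(\ZZ/2)$.
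\end{introthm}

For a path, the gap is therefore bounded below independently of $n$, whereas rewriting generators gives a bound of order $n^{-2}$. The hypothesis $n\ge4$ is needed, since $\Aut(F_2)$ and $\Aut(F_3)$ do not have property (T) \cite{McC89}.

\begin{introcor}\label{Cor:Kazhdan}
There is an absolute constant $c'>0$ such that, for $n\ge4$,
\[
\frac{c'}{\sqrt n}\ \le\ \kappa(G,S)\ \le\ \sqrt{\frac2n}
\]
in each of the following cases.
\begin{enumerate}
\item $G=\SAut(F_n)$, and $S$ consists of the Nielsen moves along the edges of a connected graph on $[n]$.
\item $G=\SL_n(\ZZ)$, and $S$ consists of the elementary matrices $E_{ij},E_{ji}$ along the edges $\{i,j\}$ of a connected graph on $[n]$.
\item $G=\Aut(F_n)$, and $S$ consists of the inversions $x_i\mapsto x_i^{-1}$, the transpositions $x_i\leftrightarrow x_{i+1}$ and the moves $\rho_{i,i+1}$.
\end{enumerate}
\end{introcor}

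\subsection{Product replacement}

Let $K$ be a finite group and let $\Gamma$ be a connected graph on $[n]$ with $m$ edges. The \emph{product replacement walk along $\Gamma$} moves on the generating $n$--tuples of $K$. One step chooses a uniformly random oriented edge $(i,j)$ and multiplies the $i$--th entry by the $j$--th entry or its inverse, on the left or on the right, the four options being equally likely. The \emph{relaxation time} on a connected component of the state space is $1/(1-\beta)$, where $\beta$ is the second largest eigenvalue of the transition matrix.

\begin{introcor}\label{Cor:Walk}
For $n\ge4$, the supremum of the relaxation time, over all finite groups $K$ and all components with more than one state, lies between $m/\cut(\Gamma)$ and $(8/c)\,m/\cut(\Gamma)$.
\end{introcor}

Thus the walk along a path, or any tree, relaxes in $O(n)$ steps, just as it does along the complete graph. Along a path one can also make many moves at once. In one \emph{round}, choose a parity and one of the four types $\rho_{i,i+1}$, $\rho_{i+1,i}$, $\lambda_{i,i+1}$, $\lambda_{i+1,i}$, uniformly at random. Then, independently for every $i$ of that parity, apply the move of that type, its inverse, or the identity, with probabilities $\frac14,\frac14,\frac12$.

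\begin{introthm}\label{Thm:Round}
There is an absolute constant $\beta_0<1$ such that, for $n\ge4$, the averaging operator of one round has norm at most $\beta_0$ in every unitary representation of $\SAut(F_n)$ with no nonzero fixed vector.
\end{introthm}

\subsection{Remarks and references}

The case of the complete graph in Theorem~\ref{Thm:Cut} is the theorem of \cite{KKN21}, together with \cite{KNO19} for $n=5$ and \cite{Nit20} for $n=4$. These computer-assisted results are an input to our proof (Theorem~\ref{Thm:Complete}), and we do not give a new proof of property (T). No further computation is needed. We have not tried to obtain good constants. The upper bound $\sqrt{2/n}$ is \.Zuk's example, recorded in \cite{Sha99}.

Kassabov \cite{Kas11} obtained estimates for sparse generating sets of $\SL_n(\ZZ/p)$ from the angles between the fixed spaces of neighboring root subgroups. That method requires $p$ to be not too small. As far as we know, the order of the gap for the path was not known for $\SAut(F_n)$ or for $\SL_n(\ZZ)$. Walks on generating tuples were studied by Diaconis and Saloff-Coste \cite{DS96,DS98} using comparison arguments, and their relation to property (T) is due to Lubotzky and Pak \cite{LP01}. Theorem~\ref{Thm:Cut} is an analogue, up to constants, of Aldous' conjecture, proved in \cite{CLR10}. That result says that the gap of any weighted set of transpositions is attained in the standard permutation representation. We do not claim an exact equality here.

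We pass from overlapping subgroups to the path by Nachtergaele's martingale method \cite{Nac96}. It was applied to random circuits in \cite{BHH16}, and the plan of deducing a one-dimensional gap from an all-to-all gap through an overlap estimate appears in \cite{CHH24}. Our main new step is Proposition~\ref{Prop:Bridge}: a single edge between two blocks controls the whole group, with a constant independent of the sizes of the blocks. Lemma~\ref{Lem:Matching} and the deduction of Theorem~\ref{Thm:Round} are in the spirit of the detectability lemma \cite{AALV09}.

\section{Uniform spectral gap}

\subsection{Preliminaries}

Automorphisms are composed as functions. For $A\subset[n]$, let $G_A$ be the group generated by the sets $S_e$ with $e\subset A$, and let $G=G_{[n]}$. The group $G_A$ is a copy of $\SAut(F_{\#A})$. It is trivial if $\#A\le1$. If $A$ and $B$ are disjoint, then $G_A$ and $G_B$ commute.

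Fix a unitary representation on a Hilbert space $\calH$. For a subgroup $K$, let $P_K$ be the orthogonal projection onto the $K$--fixed vectors. We write $P_A$ for $P_{G_A}$. When a vector $\xi$ is understood, we write $\calE_e=\calE_e(\xi)$ and
\[
|g|=\norm{g\xi-\xi},\qquad |K|=\norm{\xi-P_K\xi}.
\]
We have $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$, and $|k|\le2|K|$ for $k\in K$. Since $P_K\xi$ lies in the closed convex hull of $K\xi$, we also have $|K|\le\sup_{k\in K}|k|$. It follows that, for subgroups $K,K_1,\dots,K_r$,
\begin{equation}\label{Eq:Product}
K\subset K_1K_2\cdots K_r\quad\Longrightarrow\quad |K|\le2\big(|K_1|+\dots+|K_r|\big).
\end{equation}
If $g$ fixes $\xi$, then $|gKg^{-1}|=|K|$.

For distinct $i,j,k$ we have $\rho_{ik}=\rho_{ij}^{-1}\rho_{jk}\rho_{ij}\rho_{jk}^{-1}$, and the same identity holds for $\lambda$. Hence
\begin{equation}\label{Eq:Triangle}
\calE_{\{i,k\}}\le8\big(\calE_{\{i,j\}}+\calE_{\{j,k\}}\big).
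\end{equation}

The group $G_{\{i,j\}}$ contains the automorphism $x_i\mapsto x_j$, $x_j\mapsto x_i^{-1}$. So every permutation $\pi$ of $A$ is induced by an element of $G_A$ that permutes the basis up to inversions. Conjugation by this element takes $S_e\cup S_e^{-1}$ to $S_{\pi(e)}\cup S_{\pi(e)}^{-1}$, where $\pi$ is extended by the identity outside $A$. Therefore
\begin{equation}\label{Eq:Symmetry}
\text{if $G_A$ fixes $\xi$, then }\ \calE_{\pi(e)}=\calE_e\ \text{ for every edge $e$.}
\end{equation}

We use the following known result.

\begin{theorem}[\cite{KKN21,KNO19,Nit20}]\label{Thm:Complete}
There is $c_0>0$ such that, for every $A$ with $\#A\ge4$, every unitary representation of $G_A$ and every vector $\xi$,
\[
\sum_{e\subset A}\calE_e\ \ge\ c_0\,\#A\cdot|G_A|^2 .
\]
\end{theorem}

Indeed, let $\Delta_n$ be the Laplacian of the complete graph. It is shown in \cite{KKN21} that, for $n\ge7$, the element $\Delta_n^2-a(n-2)\Delta_n$ is a sum of hermitian squares, where $a>0$ does not depend on $n$. For $n=4,5,6$ the inequality is property (T), proved in \cite{Nit20}, \cite{KNO19} and \cite{KKN21} respectively.

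Below, $C_0,C_1,C_2,C_3$ denote absolute constants that are at least $1$.

\subsection{Paths}

\begin{theorem}\label{Thm:Path}
For $n\ge4$, every vector in every unitary representation of $G$ satisfies
\[
|G|^2\ \le\ C_0\sum_{i=1}^{n-1}\calE_{\{i,i+1\}} .
\]
\end{theorem}

The same bound for trees follows. We use the ordering behind Sekanina's theorem on Hamiltonian paths in the cube of a graph \cite{Sek60}.

\begin{corollary}\label{Cor:Tree}
For $n\ge4$ and every tree $T$ with vertex set $[n]$, we have $|G|^2\le128\,C_0\sum_{e\in T}\calE_e$.
\end{corollary}

\begin{proof}
Choose a root and walk around $T$ in depth first order, crossing each edge twice. Record each vertex of even depth at its first visit, and each vertex of odd depth at its last visit. This lists the vertices as $v_1,\dots,v_n$. An unrecorded visit to a vertex of odd depth is followed by the first visit to one of its children, which is recorded. So the walk takes at most three steps between recording $v_i$ and recording $v_{i+1}$.

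By at most two applications of \eqref{Eq:Triangle}, $\calE_{\{v_i,v_{i+1}\}}$ is at most $64$ times the sum of $\calE_e$ over these steps. Thus $\sum_i\calE_{\{v_i,v_{i+1}\}}\le128\sum_{e\in T}\calE_e$. Now apply Theorem~\ref{Thm:Path} with the basis in the order $v_1,\dots,v_n$.
\end{proof}

We prove Theorem~\ref{Thm:Path} in four steps. The first replaces the sum in Theorem~\ref{Thm:Complete} by a random abelian subgroup. Let $k=\lfloor n/2\rfloor$. Choose a uniformly random sequence $e_1,\dots,e_k$ of pairwise disjoint edges, and then choose $s_i\in S_{e_i}$ uniformly and independently. The moves $s_1,\dots,s_k$ commute. Let $M$ be the group that they generate.

\begin{lemma}\label{Lem:Matching}
For $n\ge4$ and every vector $\xi$, we have $|G|^2\le C_1\,\EE\,|M|^2$.
\end{lemma}

\begin{proof}
We may assume that $G$ has no nonzero fixed vector, so that $|G|=\norm\xi$. For a Nielsen move $s$, let $Q_s=1-P_{\langle s\rangle}$. There are $2n(n-1)$ Nielsen moves. Set
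\[
N=\sum_{i=1}^kQ_{s_i}
\qquad\text{and}\qquad
H=\EE N=\frac{k}{2n(n-1)}\sum_sQ_s .
\]
Since $\norm{s\eta-\eta}\le2\norm{Q_s\eta}$ for every $\eta$, and $k\ge(n-1)/2$, Theorem~\ref{Thm:Complete} gives $H\ge c_0/16$.

We next bound the second moment of $N$. Let $s,t$ be independent uniformly random Nielsen moves, and let $p$ be the probability that their edges are disjoint. This probability is unchanged if we condition on $s$ or on $t$. We have
\[
p=\binom{n-2}{2}\Big/\binom n2\ \ge\ \frac16
\qquad\text{and}\qquad
k(1-p)\le2 .
\]
Conditioned on disjointness, $(s,t)$ is distributed as $(s_1,s_2)$. On the complementary event we use
\[
|\ip{Q_s\eta}{Q_t\eta}|\le\tfrac12\big(\norm{Q_s\eta}^2+\norm{Q_t\eta}^2\big).
\]
This gives
\[
\norm{H\eta}^2=k^2\,\EE\ip{Q_s\eta}{Q_t\eta}
\ \ge\ pk^2\,\EE\ip{Q_{s_1}\eta}{Q_{s_2}\eta}-k(1-p)\ip{H\eta}{\eta}.
\]
The projections $Q_{s_1}$ and $Q_{s_2}$ commute, so $\ip{Q_{s_1}\eta}{Q_{s_2}\eta}\ge0$. Hence
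\[
\EE\norm{N\eta}^2=\ip{H\eta}{\eta}+k(k-1)\,\EE\ip{Q_{s_1}\eta}{Q_{s_2}\eta}
\ \le\ 6\norm{H\eta}^2+13\ip{H\eta}{\eta}.
\]

Take $\eta=H^{-1}\xi$. Then $\EE\norm{N\eta}^2\le C_1\norm\xi^2$, where $C_1=6+208/c_0$. Since $NP_M=0$, the Cauchy--Schwarz inequality gives
\[
\norm\xi^2=\EE\ip{\xi}{N\eta}=\EE\ip{\xi-P_M\xi}{N\eta}
\le\big(\EE\,|M|^2\big)^{1/2}\,C_1^{1/2}\norm\xi . \qedhere
\]
\end{proof}

The second step treats two blocks joined by one edge.

\begin{proposition}\label{Prop:Bridge}
Let $X,Y\subset[n]$ be disjoint with $\#X+\#Y\ge4$, and let $e$ be an edge from $X$ to $Y$. If $\xi$ is fixed by $G_X$ and by $G_Y$, then
\[
|G_{X\cup Y}|^2\le C_2\,\calE_e .
\]
\end{proposition}

\begin{proof}
Set $\delta^2=\calE_e/c_0$. We have $\calE_f=0$ for every edge $f$ inside $X$ or inside $Y$. By \eqref{Eq:Symmetry}, $\calE_f=\calE_e$ for every edge $f$ from $X$ to $Y$. So Theorem~\ref{Thm:Complete} gives
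\begin{equation}\label{Eq:Small}
|G_{X\cup Y}|^2\le\frac{\#X\cdot\#Y}{\#X+\#Y}\,\delta^2\le\min(\#X,\#Y)\,\delta^2 .
\end{equation}
We may therefore assume that $X$ and $Y$ each have at least three elements. Applying \eqref{Eq:Small} to the pair $\{i\},Y$ gives
\begin{equation}\label{Eq:One}
|G_{\{i\}\cup Y}|\le\delta\qquad\text{for every } i\in X.
\end{equation}

Let $F_Y$ be the free group on $\{x_j : j\in Y\}$. For $T\subset X$ and $u\in F_Y$, let $r_T(u)$ be the automorphism that sends $x_i$ to $x_iu$ for every $i\in T$ and fixes the other basis elements. These automorphisms form a group $R_T=\{r_T(u): u\in F_Y\}$. Write $r_i$ and $R_i$ when $T=\{i\}$. The groups $R_i$, $i\in X$, commute with each other. Let $R$ be their product. It contains every $R_T$.

We first claim that
\begin{equation}\label{Eq:Diagonal}
|R_T|\le\delta\qquad\text{for every } T\subset X.
\end{equation}
This is clear if $T$ is empty. Otherwise, choose $i\in T$. Let $g\in G_X$ send $x_j$ to $x_jx_i^{-1}$ for $j\in T\setminus\{i\}$ and fix the other basis elements. Since $r_T(u)$ fixes each of these words $x_jx_i^{-1}$, we have $r_T(u)\,g=g\,r_i(u)$. Thus $R_T=gR_ig^{-1}$. As $g$ fixes $\xi$ and $R_i\subset G_{\{i\}\cup Y}$, the claim follows from \eqref{Eq:One}.

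Next we claim that, for any vector in any unitary representation of $R$,
\begin{equation}\label{Eq:Random}
|R|^2\le16\,\EE\,|R_T|^2,
\end{equation}
where $T$ is a uniformly random subset of $X$. Each $R_i$ is normal in $R$, so the projections $P_{R_i}$ commute with $R$ and with each other. The representation is therefore a finite orthogonal sum of $R$--invariant subspaces, on each of which every $P_{R_i}$ is either $0$ or $1$. Both sides of \eqref{Eq:Random} are additive over this sum, so it is enough to consider one summand. If every $P_{R_i}$ is $1$ there, both sides vanish. Otherwise $P_{R_i}=0$ for some $i$, and then $|R|=|R_i|$. For $T\subset X\setminus\{i\}$ we have $r_i(u)=r_{T\cup\{i\}}(u)\,r_T(u)^{-1}$. So \eqref{Eq:Product} gives
\[
|R_i|^2\le8\big(|R_{T\cup\{i\}}|^2+|R_T|^2\big).
\]
Averaging over $T\subset X\setminus\{i\}$ proves \eqref{Eq:Random}.

Together, \eqref{Eq:Diagonal} and \eqref{Eq:Random} give $|R|\le4\delta$. Define $L$ in the same way as $R$, using left multiplication by $F_Y$. The same argument, with $g(x_j)=x_i^{-1}x_j$, gives $|L|\le4\delta$. Exchanging $X$ and $Y$ gives two more groups $R'$ and $L'$ with the same bound.

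Every Nielsen move in $G_{X\cup Y}$ lies in one of the six groups $G_X,G_Y,R,L,R',L'$. Let $M$ be the random subgroup of $G_{X\cup Y}$ from Lemma~\ref{Lem:Matching}. It is generated by commuting Nielsen moves, so
\[
M\subset G_X\,G_Y\,R\,L\,R'\,L'.
\]
By \eqref{Eq:Product}, $|M|\le32\delta$. Lemma~\ref{Lem:Matching} now gives $|G_{X\cup Y}|^2\le1024\,C_1\delta^2$.
\end{proof}

The third step shows that the fixed spaces of two blocks with a large overlap are almost orthogonal, apart from their intersection.

\begin{lemma}\label{Lem:Overlap}
There is an absolute constant $\theta<1$ with the following property. If $A,B,C\subset[n]$ are disjoint and nonempty, and their union has at least four elements, then
\[
\norm{P_{B\cup C}\,P_{A\cup B}-P_{A\cup B\cup C}}\le\theta^{\#B}.
\]
\end{lemma}

\begin{proof}
The operator vanishes on the fixed vectors of $G_{A\cup B\cup C}$ and preserves their orthogonal complement. So let $\xi$ be a vector in this complement that is fixed by $G_{A\cup B}$. We must show that $\norm{P_{B\cup C}\xi}\le\theta^{\#B}\norm\xi$.

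Write $B=\{b_1,\dots,b_k\}$. For $0\le j\le k$, set
\[
X_j=C\cup\{b_1,\dots,b_j\},\qquad
Y_j=A\cup\{b_{j+1},\dots,b_k\},\qquad
\xi_j=P_{X_j}\xi .
\]
The group $G_{Y_j}$ fixes $\xi$ and commutes with $P_{X_j}$. So $\xi_j$ is fixed by both $G_{X_j}$ and $G_{Y_j}$.

For $j<k$, let $e$ be an edge from $C$ to $b_{j+1}$. It joins $X_j$ to $Y_j$ and lies inside $X_{j+1}$. Since $\xi_{j+1}=P_{X_{j+1}}\xi_j$, Proposition~\ref{Prop:Bridge} gives
\[
\norm{\xi_j}^2\le C_2\,\calE_e(\xi_j)\le16C_2\norm{\xi_j-\xi_{j+1}}^2
=16C_2\big(\norm{\xi_j}^2-\norm{\xi_{j+1}}^2\big).
\]
Hence $\norm{\xi_{j+1}}\le\theta\norm{\xi_j}$, where $\theta^2=1-1/(16C_2)$. The lemma follows, because $\xi_k=P_{B\cup C}\xi$ and $\norm{\xi_0}\le\norm\xi$.
\end{proof}

The last step is the martingale argument of \cite{Nac96}, which we give in full.

\begin{proof}[Proof of Theorem~\ref{Thm:Path}]
Fix an integer $\ell\ge3$ with $\theta^\ell\sqrt{\ell+1}\le\frac12$. It is an absolute constant. By Theorem~\ref{Thm:Complete} and repeated use of \eqref{Eq:Triangle}, every interval $I\subset[n]$ with $4\le\#I\le\ell+1$ satisfies
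\begin{equation}\label{Eq:Window}
|G_I|^2\le C_3\sum_{\{i,i+1\}\subset I}\calE_{\{i,i+1\}} .
\end{equation}
So we may assume that $n>\ell+1$.

For $\ell+1\le j\le n$, let $I_j=\{j-\ell,\dots,j\}$. Define
\[
D_{\ell+1}=1-P_{[\ell+1]},
\qquad
D_j=P_{[j-1]}-P_{[j]}\quad\text{for } \ell+2\le j\le n .
\]
These are mutually orthogonal projections, and $\sum_j\norm{D_j\xi}^2=|G|^2$. We have $P_{I_{\ell+1}}D_{\ell+1}=0$. For $j\ge\ell+2$, apply Lemma~\ref{Lem:Overlap} with $A=[j-\ell-1]$, $B=I_j\setminus\{j\}$ and $C=\{j\}$. In both cases we obtain
\[
\norm{P_{I_j}D_j}\le\theta^\ell .
\]

Let $Z_j$ be the sum of the $D_i$ with $i\in I_j$ and $i\ge\ell+1$. Then $Z_j$ equals either $1-P_{[j]}$ or $P_{[j-\ell-1]}-P_{[j]}$. The interval $I_j$ is contained in $[j]$ and is disjoint from $[j-\ell-1]$. Hence $Z_j$ commutes with $P_{I_j}$. Since $D_j=D_jZ_j$, it follows that
\[
D_j\xi=D_j(1-P_{I_j})\xi+D_jP_{I_j}Z_j\xi,
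\]
and so
\[
\norm{D_j\xi}\le|G_{I_j}|+\theta^\ell\norm{Z_j\xi}.
\]
Each $D_i$ occurs in at most $\ell+1$ of the $Z_j$, so $\sum_j\norm{Z_j\xi}^2\le(\ell+1)|G|^2$. By Minkowski's inequality and the choice of $\ell$,
\[
|G|\le\Big(\sum_j|G_{I_j}|^2\Big)^{1/2}+\tfrac12|G| .
\]
Thus $|G|^2\le4\sum_j|G_{I_j}|^2$. Each edge of the path lies in at most $\ell$ of the intervals $I_j$. By \eqref{Eq:Window}, the theorem holds with $C_0=4\ell C_3$.
\end{proof}

\section{Nielsen moves on weighted graphs}

To pass from trees to arbitrary weights we use the theorem of Tutte \cite{Tut61} and Nash-Williams \cite{NW61} in the following form: a multigraph in which every cut has at least $2k$ edges contains $k$ edge-disjoint spanning trees.

\begin{proof}[Proof of Theorem~\ref{Thm:Cut}]
Suppose first that all the weights are even integers, and regard $w_e$ as the multiplicity of the edge $e$. The resulting multigraph contains $\cut(w)/2$ edge-disjoint spanning trees. Adding the inequalities of Corollary~\ref{Cor:Tree} for these trees gives
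\[
\sum_ew_e\,\calE_e\ \ge\ \frac{\cut(w)}{256\,C_0}\,|G|^2 .
\]
For a fixed vector, both sides are continuous and homogeneous of degree one in $w$. So the inequality holds for all weights. This proves the lower bound with $c=1/(256\,C_0)$.

For the upper bound, let $G$ act on $\Hom(F_n,\ZZ/2)=(\ZZ/2)^n$. Both $\rho_{ij}$ and $\lambda_{ij}$ add the $j$--th coordinate to the $i$--th. The action is transitive on the set $\Omega$ of nonzero vectors, so the fixed vectors of $\ell^2(\Omega)$ are the constant functions.

Let $X$ realize the minimum cut, and let $\xi\in\ell^2(\Omega)$ be the indicator function of the vectors supported in $X$. There are $a=2^{\#X}-1$ of these, which is less than half of $\Omega$. Hence $|G|^2=a(1-a/\#\Omega)\ge a/2$. Moves along an edge that does not cross the cut fix $\xi$. Of the four moves along an edge that crosses the cut, two fix $\xi$, and the other two satisfy $|s|^2\le2a$. Therefore
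\[
\sum_ew_e\,\calE_e\le4a\cut(w)\le8\cut(w)\,|G|^2 .
\]
Subtracting the mean from $\xi$ shows that $\gap(w)\le8\cut(w)$. This representation factors through $\SL_n(\ZZ/2)$, and the lower bound passes to every quotient of $G$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Kazhdan}]
A spanning tree carries $4(n-1)$ Nielsen moves and has minimum cut $1$. By Theorem~\ref{Thm:Cut}, for every vector one of these moves satisfies
\begin{equation}\label{Eq:Max}
|s|^2\ge\frac{c}{4n}\,|\SAut(F_n)|^2 .
\end{equation}
This gives the lower bound in case (1), and hence in case (2).

In case (3), let $\iota_i$ be the inversion of $x_i$. Take a unit vector in a representation of $\Aut(F_n)$ with no nonzero fixed vector, and suppose that every element of $S$ moves it by at most $\epsilon$. Since $\lambda_{ij}=\iota_i\rho_{ij}^{-1}\iota_i$, every Nielsen move along the path has length at most $5$ with respect to $S$. By \eqref{Eq:Max}, $|\SAut(F_n)|\le10\epsilon\sqrt{n/c}$. The two cosets of $\SAut(F_n)$ are represented by $1$ and $\iota_1$. Thus
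\[
1=|\Aut(F_n)|\le|\iota_1|+2|\SAut(F_n)|\le\epsilon\big(1+20\sqrt{n/c}\big),
\]
which is the lower bound.

For the upper bound, let the group act on $\ell^2(\ZZ^n\setminus\{0\})$ through the abelianization of $F_n$. All orbits are infinite, so there is no nonzero fixed vector. Let $\xi$ be the indicator function of the standard basis vectors and their negatives. Then $\norm\xi^2=2n$, while $\norm{s\xi-\xi}^2\le4$ for every generator $s$ in each of the three cases.
\end{proof}

\subsection{Random walks}

\begin{proof}[Proof of Corollary~\ref{Cor:Walk}]
The generating $n$--tuples of $K$ are the surjections $F_n\to K$, and the components of the walk are the orbits of $\SAut(F_n)$ acting by precomposition. On an orbit $\Omega$, the transition matrix is $1-\Delta_\Gamma/(8m)$. The functions of mean zero on $\Omega$ form a representation with no nonzero fixed vector. By Theorem~\ref{Thm:Cut}, $1-\beta\ge c\cut(\Gamma)/(8m)$. For $K=\ZZ/2$, the function used in the proof of Theorem~\ref{Thm:Cut} shows that $1-\beta\le\cut(\Gamma)/m$.
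\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Round}]
Divide the Nielsen moves along the path into eight classes $\Sigma_1,\dots,\Sigma_8$ according to type and parity. Distinct moves in one class have disjoint edges. Set
\[
h_s=\tfrac14(2-s-s^{-1}),\qquad
N_k=\sum_{s\in\Sigma_k}h_s,\qquad
H=\sum_{k=1}^8N_k .
\]
Then $0\le h_s\le1$, and $H\ge c/4$ by Theorem~\ref{Thm:Cut}. The averaging operator of a round is the positive operator
\[
U=\frac18\sum_{k=1}^8\ \prod_{s\in\Sigma_k}(1-h_s).
\]
The operators $h_s$ in one class commute, so $\prod_{s\in\Sigma_k}(1-h_s)\le e^{-N_k}\le(1+N_k)^{-1}$. Therefore
\begin{equation}\label{Eq:Round}
1-U\ \ge\ \frac18\sum_kN_k(1+N_k)^{-1}.
\end{equation}

For a vector $\eta$, the difference $\norm{H\eta}^2-\sum_k\norm{N_k\eta}^2$ is the sum of $\ip{h_s\eta}{h_t\eta}$ over ordered pairs $s,t$ in different classes. If the edges of $s$ and $t$ are disjoint, this term is nonnegative. In any case its absolute value is at most $\frac12\big(\ip{h_s\eta}{\eta}+\ip{h_t\eta}{\eta}\big)$. The edge of a move meets the edges of at most $11$ other moves. Hence
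\[
\sum_k\ip{N_k(1+N_k)\eta}{\eta}\le\norm{H\eta}^2+12\ip{H\eta}{\eta}.
\]
Let $\xi$ be a unit vector and take $\eta=H^{-1}\xi$. Then the right side is at most $1+48/c$. By the Cauchy--Schwarz inequality and \eqref{Eq:Round},
\begin{align*}
1=\Big|\sum_k\ip{\xi}{N_k\eta}\Big|^2
&\le\Big(\sum_k\ip{N_k(1+N_k)^{-1}\xi}{\xi}\Big)\Big(\sum_k\ip{N_k(1+N_k)\eta}{\eta}\Big)\\
&\le8\,(1+48/c)\ip{(1-U)\xi}{\xi}.
\end{align*}
So the theorem holds with $\beta_0=1-1/\big(8(1+48/c)\big)$.
\end{proof}

\end{document}
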